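\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pmean}{\langle p\rangle}
\newcommand{\pzero}{\langle p\rangle_{|q=0}}
\numberwithin{equation}{section}

\title[Consensus with persuasion and zealotry]{A short proof of consensus in opinion models with heterogeneous persuasion and zealotry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the opinion formation model of P\'erez-Llanos, Pinasco, Saintier and Silva, the agents who can be persuaded converge exponentially fast to the mean opinion of the stubborn agents, weighted by persuasion. We prove this theorem by inserting an even power in the weak form of the equation and using that a convex function lies above its tangents.

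The argument gives the same rate as the original one. It also removes the Lipschitz hypothesis on the initial distribution and lowers the constant from $4$ to the optimal value $2$.
\end{abstract}

\maketitle

\section{Introduction}

Kinetic models of opinion formation describe a large population by a probability measure, which evolves as the agents meet in pairs and move towards a compromise, see Toscani \cite{T}. Stubborn agents, who influence the others but never move, were included in a mean-field model of this kind by Como and Fagnani \cite{CF}.

In \cite{PPSS}, P\'erez-Llanos, Pinasco, Saintier and Silva gave each agent its own power of persuasion and its own willingness to be persuaded, and derived a nonlocal transport equation for the population. Their main result \cite[Theorem 3.2]{PPSS} identifies the limit of the solution and gives an exponential rate of convergence, proportional to the fraction of stubborn agents.

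Their proof conditions on the two individual parameters and builds a Lipschitz version of the conditional distributions. Each of these is shown to concentrate around its mean, through the generalized inverse of its distribution function as in \cite{LT}. The means solve an infinite linear system, which is controlled by a maximum principle and the envelope theorem of \cite{MS}.

We are not aware of a later simplification. For a hierarchical variant, Romero Longar, Saintier and Silva \cite{RSS} also show that each subpopulation shrinks to its mean and then study the system of the means. For a leader--follower model with delays, Choi, Cicolani and Pignotti \cite{CCP} estimate the diameter of a particle system and pass to the mean-field limit. Consensus in other heterogeneous populations is studied in \cite{PPS}.

\medskip

Our aim is to read the theorem directly from the weak form of the equation. Let $M_k(t)$ be the moment of even order $k$ of the non-stubborn opinions about the expected limit, and let $\lambda$ be the expected rate. We show that
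$$ M_k'(t)\le (1-k\lambda)M_k(t). $$
The term $-k\lambda$ comes from the stubborn agents. The term $1$ accounts for all the interactions among the other agents, and it does not grow with $k$. It therefore disappears when we take $k$-th roots and let $k\to+\infty$. No conditional distributions, characteristics or particle approximations are needed, and no result of \cite{PPSS} is used.

Both ingredients have been used before. Convex functions and moments serve as Lyapunov functionals for symmetric opinion dynamics in G\'omez-Serrano, Graham and Le Boudec \cite{GGL} and in Hendrickx and Olshevsky \cite{HO}. Reaching a bound on the support through estimates of order $2n$, with $n\to+\infty$, is a classical device, used for instance by Carrillo, Gualdani and Toscani \cite{CGT}. Here the interaction is not symmetric and the moments need not decrease. What we add is the observation that the loss is bounded independently of $k$, so that a moment estimate can replace the maximum principle of \cite{PPSS}.

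\subsection{Notations and definitions}
We keep the notation of \cite{PPSS}, and we number its statements as in the arXiv version. The state of an agent is $\varpi=(w,p,q)\in K:=[-1,1]\times[0,1]^2$. The set $P(K)$ of Borel probability measures on $K$ carries the topology of weak convergence. For $r\ge1$ the Wasserstein distance is
$$ W_r(\mu,\tilde\mu)=\inf_\pi\Big(\int_{K\times K}|x-y|^r\,d\pi(x,y)\Big)^{1/r}, $$
where $\pi$ runs over the probability measures with marginals $\mu$ and $\tilde\mu$.

\subsection{Organization of the paper}
Section 2 recalls the model. The theorem is stated and proved in Section 3. In Section 4 an explicit solution shows that the estimate is sharp.

\section{Description of the model}

\subsection{Microscopic interaction rules}
An agent has an opinion $w$, a power of persuasion $p$ and a willingness to be persuaded $q$. Only $w$ evolves. In the absence of noise, an encounter with an agent $\varpi_*=(w_*,p_*,q_*)$ changes it into
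$$ w'=w+\gamma qp_*(w_*-w), $$
where $\gamma>0$ is small. The agents with $q=0$ are called stubborn.

\subsection{The transport equation}
The limit $\gamma\to0$ leads in \cite{PPSS} to the equation
\begin{equation}\label{Transport}
\p_tf_t+\p_w(v_tf_t)=0,\qquad v_t(\varpi)=q\pmean(m_t-w),
\end{equation}
where $\pmean=\int_Kp\,df_0$ and $\pmean m_t=\int_Kpw\,df_t$. A \emph{solution} is a curve $f\in C([0,+\infty),P(K))$ such that
\begin{equation}\label{Weak}
\int_K\phi\,df_t=\int_K\phi\,df_0+\int_0^t\int_Kv_s\,\p_w\phi\,df_s\,ds
\end{equation}
for all $t\ge0$ and $\phi\in C^\infty(K)$. Existence and uniqueness are deduced in \cite{PPSS} from \cite{CCR}. We use neither, since our argument applies to every solution.

\section{Asymptotic behavior of the transport equation}

\subsection{The asymptotic behavior of solutions}
Let $\alpha_0\in(0,1)$ and $\eps_0\in(0,1]$. We consider an initial distribution
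\begin{equation}\label{Initial}
f_0=\alpha_0f_0^0+(1-\alpha_0)f_0^1,
\end{equation}
where $f_0^0\in P(K)$ is supported in $\{q=0\}$ and $f_0^1\in P(K)$ is supported in $\{q\ge\eps_0\}$. We write $\nu$ for the $(p,q)$-marginal of $f_0^1$, and we set
$$ \pzero=\int_Kp\,df_0^0,\qquad
m_0^0=\frac1{\pzero}\int_Kpw\,df_0^0,\qquad
\lambda=\alpha_0\eps_0\pzero. $$
As in \cite{PPSS}, the definition of $m_0^0$ presupposes that $\pzero>0$. Note that $m_0^0\in[-1,1]$.

\begin{thm}\label{Main}
Let $f$ be a solution of \eqref{Transport} with initial distribution \eqref{Initial}. Then for every $t\ge0$ we have $f_t=\alpha_0f_0^0+(1-\alpha_0)f_t^1$ with $f_t^1\in P(K)$, and
\begin{equation}\label{Rate}
W_1\big(f_t^1,\delta_{m_0^0}\otimes\nu\big)\le 2e^{-\alpha_0\eps_0\pzero t}.
\end{equation}
\end{thm}

\begin{rem}
Theorem 3.2 of \cite{PPSS} is \eqref{Rate} with $4$ in place of $2$, under the additional hypothesis that the conditional distribution of $w$ given $(p,q)$ under $f_0^1$ is $W_1$-Lipschitz in $(p,q)$. Theorem \ref{Main} also contains \cite[Theorem 3.1]{PPSS}, where $\nu$ is finitely supported.
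\end{rem}

\begin{rem}
If $\alpha_0=1$, then $f_t=f_0^0$ and $f_t^1$ has no weight in $f_t$. One may still define $f_t^1$, as in \cite{PPSS}, by moving $f_0^1$ along $v_t$. Each opinion then goes from $w$ to $m_0^0+(w-m_0^0)e^{-q\pzero t}$, and \eqref{Rate} is immediate.
\end{rem}

\subsection{The proof of Theorem \ref{Main}}
The first step only separates the two populations. The estimate is in the second.

\begin{Step}\label{StepSplit}
We have $f_t=\alpha_0f_0^0+(1-\alpha_0)f_t^1$, where $f_t^1\in P(K)$ has $(p,q)$-marginal $\nu$. Moreover,
\begin{equation}\label{Velocity}
v_t(\varpi)=q\alpha_0\pzero(m_0^0-w)+q(1-\alpha_0)\int_Kp_*(w_*-w)\,df_t^1(\varpi_*),
\end{equation}
and for every $\phi\in C^\infty(K)$,
\begin{equation}\label{Weak1}
\frac{d}{dt}\int_K\phi\,df_t^1=\int_Kv_t\,\p_w\phi\,df_t^1.
\end{equation}
\end{Step}

\begin{proof}
Test functions independent of $w$ show that the $(p,q)$-marginal of $f_t$ is constant in time. Hence $f_t=\alpha_0f_t^0+(1-\alpha_0)f_t^1$, with $f_t^0,f_t^1\in P(K)$ supported in $\{q=0\}$ and $\{q\ge\eps_0\}$ respectively, and $f_t^1$ has marginal $\nu$.

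Take a smooth $\chi(q)$ with $\chi(0)=1$ and $\chi=0$ on $[\eps_0,1]$. Since $v_s=0$ on $\{q=0\}$, the product $\chi v_s$ vanishes on the support of $f_s$. Thus \eqref{Weak} applied to $\chi\phi$ gives $f_t^0=f_0^0$.

Substituting the decomposition in \eqref{Weak}, we see that $f^1$ satisfies the same identity. The integrand is continuous in $s$, and \eqref{Weak1} follows. Finally, $\pmean=\int_Kp\,df_t$ for all $t$, so $v_t(\varpi)=q\int_Kp_*(w_*-w)\,df_t(\varpi_*)$, which is \eqref{Velocity}.
\end{proof}

\begin{Step}\label{StepMoment}
For every even $k\ge2$, the moment $M_k(t)=\int_K(w-m_0^0)^k\,df_t^1$ satisfies
\begin{equation}\label{Moment}
M_k(t)\le M_k(0)\,e^{(1-k\lambda)t}.
\end{equation}
\end{Step}

\begin{proof}
The function $\phi(w)=(w-m_0^0)^k$ is convex and nonnegative, so
$$ (m_0^0-w)\phi'(w)=-k\phi(w),\qquad
(w_*-w)\phi'(w)\le\phi(w_*)-\phi(w)\le\phi(w_*). $$
Multiply \eqref{Velocity} by $\phi'(w)$. On the support of $f_t^1$ we have $q\alpha_0\pzero\ge\lambda$ and $0\le q(1-\alpha_0)p_*\le1$, and therefore
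$$ v_t(\varpi)\,\phi'(w)\le-k\lambda\,\phi(w)+M_k(t). $$
Integrating against $f_t^1$ and using \eqref{Weak1}, we get $M_k'\le(1-k\lambda)M_k$, which gives \eqref{Moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The map $(w,p,q)\mapsto(m_0^0,p,q)$ sends $f_t^1$ to $\delta_{m_0^0}\otimes\nu$ and moves each point by $|w-m_0^0|$. By Jensen's inequality, \eqref{Moment} and $M_k(0)\le2^k$,
$$ W_1\big(f_t^1,\delta_{m_0^0}\otimes\nu\big)
\le\int_K|w-m_0^0|\,df_t^1\le M_k(t)^{1/k}\le2e^{t/k-\lambda t}. $$
Let $k\to+\infty$ with $t$ fixed.
\end{proof}

\begin{rem}
The same limit controls the whole support. Indeed, $M_k(t)^{1/k}$ tends to $R(t):=\max\{|w-m_0^0|:\varpi\in\operatorname{supp}f_t^1\}$, so \eqref{Moment} gives $R(t)\le R(0)e^{-\lambda t}$. In particular \eqref{Rate} holds for every $W_r$, $r\ge1$, with $R(0)\le2$ in place of $2$.
\end{rem}

\section{An explicit solution}

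Fix $\alpha_0\in(0,1)$ and $\eps_0,p_0\in(0,1]$, and take
$$ f_0^0=\delta_{(-1,p_0,0)},\qquad f_0^1=\delta_{(1,p_0,\eps_0)}. $$
Then $m_0^0=-1$ and $\lambda=\alpha_0\eps_0p_0$. If $f_t^1=\delta_{(x(t),p_0,\eps_0)}$, the integral in \eqref{Velocity} vanishes at $w=x(t)$, and the equation reduces to $x'=-\lambda(x+1)$ with $x(0)=1$. Thus $x(t)=-1+2e^{-\lambda t}$ gives a solution, for which
$$ W_1\big(f_t^1,\delta_{m_0^0}\otimes\nu\big)=2e^{-\lambda t}\qquad\text{for all }t\ge0. $$
Hence, for any values of $\alpha_0$, $\eps_0$ and $\pzero$, neither the rate nor the constant in \eqref{Rate} can be improved.

\end{document}
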